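\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{alg}[prop]{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathfrak d}\newcommand{\hh}{\mathfrak h}
\newcommand{\LL}{\mathcal L}\newcommand{\UU}{\mathcal U}
\newcommand{\QQ}{\mathcal Q}\newcommand{\MM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal Regularity of Mixing Solutions]{Optimal Sobolev Regularity of
Mixing Solutions to the Unstable Muskat Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
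The mixing solutions of the unstable Muskat problem obtained by convex integration
were so far only known to be bounded. We construct mixing solutions whose density
and velocity lie, uniformly in time, in all spaces $W^{s,p}$ with $sp<1$. This range
is optimal. The result holds for every smooth periodic graph in the unstable regime,
in every dimension, with or without a viscosity jump. We also show that $s=1/p$ is
the threshold for conservation of the $L^2$ norm by bounded solutions of the
incompressible porous media equation, for each $p\in[1,3]$. The proof builds on the
quantitative convex integration method that R\"uland, Zillinger and Zwicknagl
developed for shape-memory alloys.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This article determines how regular, on the Sobolev scale, two fluids can be while
they mix in a porous medium.

Two incompressible fluids obeying Darcy's law are described, after normalisation, by
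the incompressible porous media equation
\begin{equation}\label{eq:IPM}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\qquad (1+A\rho)u=-\nabla p-\rho e .
\end{equation}
Here $x=(x',x_d)\in\T^{d-1}\times\R$ with $\T=\R/\Z$ and $d\ge2$, and $e=e_d$ points
upwards. The heavy fluid has $\rho=1$, the light fluid has $\rho=-1$, and
$A\in(-1,1)$ measures the viscosity contrast. The \emph{Muskat problem} is the
initial value problem with
\begin{equation}\label{eq:data}
\rho_0(x)=\sgn(x_d-f_0(x')).
\end{equation}
Let $u_0$ be the decaying velocity field determined by $\rho_0$. The datum is
\emph{unstable} if
\begin{equation}\label{eq:RT}
\mathrm{RT}:=\min_{x_d=f_0(x')}\big(1+A\,u_0\cdot(-\nabla'f_0,1)\big)>0 .
\end{equation}
For $A=0$ this always holds.

In the unstable regime the evolution of a sharp interface is ill-posed in Sobolev
spaces \cite{CG}, and one expects a growing zone filled with fingers of both fluids.
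Otto \cite{Ot} described this zone macroscopically. Convex integration was brought to
\eqref{eq:IPM} in \cite{CoFG,Sh}, and Sz\'ekelyhidi \cite{Sz} used it to construct
\emph{mixing solutions} from a flat interface. Castro, C\'ordoba and Faraco \cite{CCF}
treated curved interfaces; see \cite{FS,NS,CFM1,CFM2,CFG} for further developments
and \cite{Me,LM} for unequal viscosities.

These works describe the averaged flow in detail, but the solutions themselves are
only shown to be bounded. To our knowledge it was open, even for a flat interface,
whether a mixing solution can have any positive Sobolev regularity. One could
therefore hope that a fractional bound on the size of the interface excludes such
solutions, or selects among them.

R\"uland, Zillinger and Zwicknagl \cite{RZZ} studied the analogous question for
martensitic microstructures (see also \cite{DPR}). They run an in-approximation scheme
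\cite{MS} with piecewise constant gradients, follow a weighted sum over the tree of
cells, and interpolate between $L^1$ and $BV$. This gives $W^{s,p}$ regularity for
$sp$ below a small constant. We carry their idea over to \eqref{eq:IPM} and combine it
with a replacement construction that reaches the whole range $sp<1$.

\subsection{The main results}

Throughout, $s\in(0,1)$ and $p\in[1,\infty)$ in the notation $W^{s,p}$.

\begin{thm}\label{thm:mix}
Let $d\ge2$, $|A|<1$, and let $f_0\in C^\infty(\T^{d-1})$ satisfy \eqref{eq:RT}. Let
$0<v<2\,\mathrm{RT}/(1+|A|)$. Then there are $T>0$, a smooth function $f(x',t)$ with
$f(\cdot,0)=f_0$, and infinitely many weak solutions
$(\rho,u)\in L^\infty\cap C([0,T];L^1_{loc})$ of \eqref{eq:IPM}, \eqref{eq:data} such
that:
\begin{itemize}
\item[(i)] For every $t\in[0,T]$ we have $|\rho(t)|=1$ a.e., and
$\rho(t)=\sgn(x_d-f)$ outside the mixing zone $\{|x_d-f(x',t)|<vt\}$.
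\item[(ii)] For every $t\in(0,T]$, each ball in the mixing zone contains a positive
volume of both fluids.
\item[(iii)] For all $s,p$ with $sp<1$,
\[
\sup_{0\le t\le T}\big(\|\rho(t)-\sgn x_d\|_{W^{s,p}}+\|u(t)\|_{W^{s,p}}\big)<\infty .
\]
\end{itemize}
If $f_0$ is constant, $T$ is arbitrary.
\end{thm}

\begin{thm}\label{thm:ons}
Let $d\ge2$ and $|A|<1$. There is a bounded weak solution of \eqref{eq:IPM} for
$t\ge0$ with $\sup_t\|(\rho,u)(t)\|_{W^{s,p}}<\infty$ whenever $sp<1$, such that
$\rho^2=\one_{\{|x_d|<1-t\}}$ and
\[
\partial_t\beta(\rho)+\dv(\beta(\rho)u)\le0\quad\text{for every convex }\beta:\R\to\R .
\]
\end{thm}

We compare these statements with what is known.
\begin{itemize}
\item The range in Theorem \ref{thm:mix} cannot be enlarged. A $\{\pm1\}$-valued
function in $W^{s,p}$ of a ball is constant if $sp\ge1$, see \cite{Br}. We do not
decide whether (i) and (ii) are compatible with finite perimeter.
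\item For $A=0$ we obtain all speeds $v<2$, as in \cite{Sz,CCF,FS}. Those papers work
in two dimensions, and the last two allow interfaces of finite smoothness, which we do
not pursue. The new point is (iii).
\item Theorem \ref{thm:ons} is sharp for $1\le p\le3$. Bounded solutions conserve
$\int\rho^2$ if $u\in L^1_tBV_x$ \cite{Am}. They also do so if
$\rho,u\in L^\infty_tW^{s,p}_x$ with $p\le3$ and $sp>1$, since then
$\rho,u\in L^\infty_tB^{sp/3}_{3,\infty}$ and the commutator argument of \cite{CET}
applies, see \cite{AW}.
\item For $A=0$, non-conservative H\"older solutions were constructed by Isett and
Vicol \cite{IV}; see Zhao \cite{Zh} for Onsager-type results on that scale. Such
solutions cannot describe two phases, and their H\"older exponent cannot exceed $1/3$.
Theorem \ref{thm:ons} gives $H^s$ for all $s<1/2$, the counterpart of \cite{NV} for the
Euler equations, and $W^{s,1}$ for all $s<1$.
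\end{itemize}

The exponent comes from the following count. A step in \cite{RZZ} improves a fixed
fraction of a cell. Our step inserts fingers of relative period $\delta$ which are
pure, up to exponentially small terms, outside layers of thickness about $\delta$.
These layers have volume $\delta$ and length scale $\delta$, so their cost in $W^{s,1}$
is $\delta^{1-s}$, which is small for each $s<1$. Parallel fingers only realise states
on the boundary of the relaxed set, and we reach those by a pyramid construction in
the spirit of \cite{Ce}. To iterate, we make the resulting field piecewise constant
again by approximating its potentials with box splines.

\subsection{Outline of the article}
Section \ref{sec:relax} introduces the relaxed problem, states two replacement
properties, and formulates a general regularity theorem. Sections \ref{sec:alg} and
\ref{sec:est} deduce that theorem from the two properties, which are verified in
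Section \ref{sec:repl}. Section \ref{sec:ex} constructs subsolutions and proves
Theorems \ref{thm:mix} and \ref{thm:ons}. Section \ref{sec:cov} contains the covering
lemmas and is independent of the rest.

\section{The Relaxed Problem and the Geometry of its State Space}\label{sec:relax}

We write $X=(t,x)\in\R^{1+d}$. The operators $\nabla,\Delta,\dv$ act in $x$, and $D$ is
the derivative in $X$. For an open set $\Omega\subset\R^{1+d}$ we denote by $\Omega_t$
its slice at time $t$, write $\Omega\sim t$ if $\Omega_t\neq\emptyset$, and put
$\dd_\Omega(X)=\min\{1,\dist(X,\R^{1+d}\setminus\Omega)\}$. No construction depends on
$s$; constants which do are denoted by $C_s$.

\subsection{States and potentials}
A field $z=(\rho,u,m)$ with $m=\rho u$ solves \eqref{eq:IPM} if it solves the linear
system
\begin{equation}\label{eq:lin}
\partial_t\rho+\dv m=0,\qquad\dv u=0,\qquad\curl(u+Am+\rho e)=0 .
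\end{equation}
Two-phase solutions take values in $K=\{|\rho|=1,\ m=\rho u\}$. For a scalar $\varphi$
and an antisymmetric matrix field $\Psi$, with
$(\dv\Psi)_i=\sum_j\partial_j\Psi_{ij}$, the field
\[
\LL(\varphi,\Psi)=\big(\Delta\varphi,\ \nabla\partial_d\varphi-\Delta\varphi\,e-A\dv\Psi,\
\dv\Psi-\nabla\partial_t\varphi\big)
\]
solves \eqref{eq:lin}.

A state with $|\rho|<1$ can be written uniquely as
\[
z=(\rho,\ a+\rho b,\ \rho a+b).
\]
The vectors $a\pm b=(u\pm m)/(1\pm\rho)$ are the mean velocities of the two fluids. We set
\[
\mu=1-\rho^2,\qquad g=b+e+Aa,\qquad\sigma=-b\cdot g,\qquad\UU=\{|\rho|<1,\ \sigma>0\}.
\]
Note that $m-\rho u=\mu b$. The set $\UU$ is our form of the strict relaxation found,
for $d=2$, in \cite{Sz,Me}. We use two elementary facts.

First, replacing $z$ by $z+\mu(0,-Ak,k)$ with $k\in\R^d$ changes $a$, $b$ and $g$ by
$-(A+\rho)k$, $(1+A\rho)k$ and $(1-A^2)k$. Hence
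\begin{equation}\label{eq:flux}
\begin{gathered}
\sigma\big(z+\mu(0,-Ak,k)\big)=\sigma-k\cdot n-\lambda|k|^2,\\
n:=(1+A\rho)g+(1-A^2)b,\qquad\lambda:=(1+A\rho)(1-A^2).
\end{gathered}
\end{equation}
Second, the formula for $a\pm b$ and the bound $\mu\le2(1\pm\rho)$ show the following.
If $|z'-z|\le\epsilon\mu(z)$ with $\epsilon\le1/8$, then
\begin{equation}\label{eq:stab}
|\rho'|<1,\qquad\mu'\le2\mu,\qquad|a'-a|+|b'-b|+|\sigma'-\sigma|\le C\epsilon ,
\end{equation}
where $C$ depends only on a bound for $|a|+|b|$.

\subsection{The replacement properties}
A \emph{cell} of size $r(Q)=r$ is a set $Q=X_0+rQ_*$, where $Q_*$ belongs to a finite
list of bounded open convex polytopes fixed in Section \ref{sec:cov}. No face of a cell
lies in a time slice. A \emph{partition} of $\Omega$ is a countable disjoint family of
open subsets whose slices cover $\Omega_t$ up to a null set, for every $t$.

\begin{defi}
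A \emph{replacement} of a constant state $z$ in $Q$ is a partition of $Q$ into cells
$Q'$, together with a bounded family of states $z'=z'(Q')$, such that
$\sum_{Q'}(z'-z)\one_{Q'}$ solves \eqref{eq:lin} in $\R^{1+d}$ and has integral zero
over every time slice.
\end{defi}

Both requirements hold for $\LL(\varphi,\Psi)$ if $D\varphi$ and $\Psi$ are Lipschitz
and vanish outside $Q$, since $\LL$ consists of spatial derivatives of $D\varphi$ and
$\Psi$. They are preserved under bounded sums with disjoint supports.

The first property moves any state close to $\{\sigma=0\}$.

\begin{prop}\label{prop:first}
Let $\mathcal K\subset\UU$ be compact. There are $M\ge1$ and $\sigma_1>0$ such that, for
all $\sigma_0\in(0,\sigma_1]$, each $z\in\mathcal K$ has in each cell $Q$ a replacement
with
\[
|\rho'|<1,\quad\sigma'=\sigma_0,\quad|a'|+|b'|\le M-1,\quad|b'|\ge2/M,\quad r(Q')\le r(Q),
\]
and $\sum_{Q'\sim t}r(Q')^{d-s}\le C_s\,r(Q)^{d-s}$ for all $t$ and $s$.
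\end{prop}

The second property is the main step. Its constants are uniform as $\mu\to0$.

\begin{prop}\label{prop:main}
For $M\ge1$ there are $\sigma_*,\beta\in(0,1)$ and $C_*$ with the following property.
Let $z\in\UU$ satisfy $|a|+|b|\le M$, $|b|\ge1/M$ and $\sigma\le\sigma_*$, and let
$\delta\in(0,1]$. Then $z$ has in each cell $Q$ a replacement with $z'\in\UU$,
$r(Q')\le r(Q)/2$,
\begin{equation}\label{eq:R0}
\beta\sigma\le\sigma'\le\sigma/4,\qquad|a'-a|+|b'-b|\le C_*\sqrt\sigma ,
\end{equation}
and, for all $t$ and $s$,
\begin{align}
\sum_{Q'\sim t}(\mu')^{1-s}\,r(Q')^{d-s}
&\le C_s\sigma^{-d-3}\,\delta^{1-s}\,\mu^{1-s}r(Q)^{d-s},\label{eq:R1}\\
\sum_{Q'\sim t}|z'-z|\,r(Q')^{d-s}
&\le C_s\sigma^{-d-3}\,\delta^{-s}\,\mu^{1-s}r(Q)^{d-s}.\label{eq:R2}
\end{align}
Here $C_s$ depends only on $s,d,A,M$.
\end{prop}

\subsection{The higher regularity result}
Let $\Omega\subset\R^{1+d}$ be open. We consider fields $\bar z$ on $\Omega$ such that
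\begin{itemize}
\item[(A1)] $\bar z$ takes values in a compact subset of $\UU$;
\item[(A2)] $\bar z=z_*+\LL(\bar\varphi,\bar\Psi)$, where $z_*$ is constant,
$\bar\varphi\in C^3(\Omega)$, $\bar\Psi\in C^2(\Omega)$, and
$\dd_\Omega(|D^3\bar\varphi|+|D^2\bar\Psi|)$ is bounded.
\end{itemize}

\begin{thm}\label{thm:gen}
Assume (A1) and (A2). Then $\bar z$ is a weak-$*$ limit in $L^\infty(\Omega)$ of fields
$z$ with the following properties.
\begin{itemize}
\item[(i)] $(z-\bar z)\one_\Omega$ solves \eqref{eq:lin} in $\R^{1+d}$.
\item[(ii)] For every $t$ we have $z(t)\in K$ a.e.\ in $\Omega_t$, and in each ball in
$\Omega_t$ the function $\rho(t)$ takes both values $\pm1$ on sets of positive measure.
\item[(iii)] $\|z(t)\one_{\Omega_t}\|_{W^{s,1}(\R^d)}\le C_s\int_{\Omega_t}\dd_\Omega^{-s}\,dx$
for all $t$ and $s$, with $C_s$ independent of $t$.
\item[(iv)] $t\mapsto z(t)\one_{\Omega_t}$ is continuous in $L^1(\R^d)$ on every interval
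on which $|\Omega_t|$ is finite and continuous.
\end{itemize}
\end{thm}

\section{The Convex Integration Algorithm}\label{sec:alg}

\subsection{Formulation}
Let $\mathcal K\subset\UU$ be a compact neighbourhood of the compact set in (A1). Take
$M,\sigma_1$ from Proposition \ref{prop:first} and then $\sigma_*,\beta,C_*$ from
Proposition \ref{prop:main}. Fix $0<\sigma_0\le\min\{\sigma_1,\sigma_*\}$ with
$C_*\sqrt{\sigma_0}\le1/(2M)$. The role of the in-approximation is played by the sets
\[
U_k=\Big\{z\in\UU:\ \beta^k\sigma_0\le\sigma\le4^{-k}\sigma_0,\quad
|a|+|b|\le M-2^{-k},\quad|b|\ge\tfrac{1+2^{-k}}M\Big\}.
\]

\begin{alg}\label{alg}
Let $\eta>0$ be small.
\begin{itemize}
\item[(a)] Discretisation. Apply Lemma \ref{lem:spline} with parameter $\eta$ to
$\bar\varphi$ in degree $2$ and to the entries of $\bar\Psi$ in degree $1$. This gives a
partition $\QQ_{-1}$ of $\Omega$ into cells and a field
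$z_{-1}=z_*+\LL(\hat\varphi,\hat\Psi)$ which is constant on each of them.
\item[(b)] Initialisation. Apply Proposition \ref{prop:first} in each cell of
$\QQ_{-1}$. This gives $(\QQ_0,z_0)$.
\item[(c)] Replacement. Given $(\QQ_k,z_k)$ with $k\ge0$, apply Proposition
\ref{prop:main} with $\delta_k=\exp(-(k+1)^2)$ in each cell of $\QQ_k$. This gives
$(\QQ_{k+1},z_{k+1})$.
\end{itemize}
\end{alg}

\subsection{Well-definedness}

\begin{lem}\label{lem:well}
For small $\eta$ the algorithm is well-defined and $|z_{-1}-\bar z|\le C\eta$. For
$k\ge0$ the field $z_k$ takes values in $U_k$, the cells of $\QQ_k$ have size at most
$2^{-k}\eta$, and $(z_k-\bar z)\one_\Omega$ solves \eqref{eq:lin} in $\R^{1+d}$.
\end{lem}

\begin{proof}
By (A2) and Lemma \ref{lem:spline},
$|D^i(\hat\varphi-\bar\varphi)|\le C\eta\dd_\Omega^{2-i}$ for $i\le2$ and
$|D^i(\hat\Psi-\bar\Psi)|\le C\eta\dd_\Omega^{1-i}$ for $i\le1$. Thus
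$D(\hat\varphi-\bar\varphi)$ and $\hat\Psi-\bar\Psi$ extend by zero to Lipschitz maps,
and $z_{-1}\in\mathcal K$ for small $\eta$. Step (b) produces states in $U_0$. If
$z\in U_k$, then $C_*\sqrt\sigma\le2^{-k-1}/M$, so \eqref{eq:R0} gives $z'\in U_{k+1}$.
The remaining claims follow by induction.
\end{proof}

\section{Quantitative Estimates}\label{sec:est}

Fix $Q^0\in\QQ_{-1}$. Sums in this section run over cells contained in $Q^0$.

\subsection{The weighted count}
Our analogue of the expected value in \cite[Section 4.1]{RZZ} is
\[
\mathcal N_k(t)=\sum_{Q\in\QQ_k,\ Q\sim t}\mu(z_k|_Q)^{1-s}\,r(Q)^{d-s}.
\]
Each term equals $(\mu r^d)^{1-s}(r^{d-1})^s$. It interpolates between the amount of
fluid that is still unseparated and the perimeter of the cell.

\begin{lem}\label{lem:count}
For all $t$ and $k\ge0$,
\[
\mathcal N_k(t)\le\exp\big(C_s(k+1)^2-(1-s)k^3/3\big)\,r(Q^0)^{d-s}.
\]
\end{lem}

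\begin{proof}
Proposition \ref{prop:first} gives the case $k=0$. On $U_k$ we have
$\sigma\ge\beta^k\sigma_0$, so \eqref{eq:R1} yields
$\mathcal N_{k+1}\le\exp\big(C_s(k+1)-(1-s)(k+1)^2\big)\mathcal N_k$.
\end{proof}

\subsection{Interpolation}
From $\|F(\cdot+h)-F\|_{L^1}\le\min\{2\|F\|_{L^1},|h|\,\|F\|_{BV}\}$ one obtains
$\|F\|_{W^{s,1}}\le C_s\|F\|_{L^1}^{1-s}\|F\|_{BV}^s$. A slice of a cell of size $r\le1$
is convex and has diameter at most $Cr$. Therefore
\begin{equation}\label{eq:int}
\|\one_{Q_t}\|_{W^{s,1}(\R^d)}\le C_s\,r(Q)^{d-s}.
\end{equation}
Combining this with \eqref{eq:R2} and Lemma \ref{lem:count}, we find
\begin{equation}\label{eq:incr}
\big\|(z_{k+1}-z_k)(t)\one_{Q^0_t}\big\|_{W^{s,1}}
\le\exp\big(C_s(k+1)^2-(1-s)k^3/3\big)\,r(Q^0)^{d-s}.
\end{equation}
The right-hand side is summable in $k$ for every $s<1$.

\subsection{Convergence and regularity}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
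The fields $z_k$ are bounded independently of $k$ and $\eta$. By \eqref{eq:incr} they
converge in $L^1(Q^0_t)$, uniformly in $t$, for each $Q^0$. Let $z$ be the limit. Then
(i) follows from Lemma \ref{lem:well}.

Next, $\int_{Q^0_t}\mu(z_k)\,dx\le C\mathcal N_k(t)\to0$ and
$|m_k-\rho_ku_k|\le M\mu(z_k)$. Hence $z(t)\in K$ a.e.\ in $\Omega_t$. A ball in
$\Omega_t$ contains a non-empty slice $Q_t$ of some $Q\in\QQ_k$ if $k$ is large. Later
replacements preserve the mean of $\rho$ over $Q_t$, and this mean lies in $(-1,1)$.
This proves (ii).

By Proposition \ref{prop:first}, \eqref{eq:int} and \eqref{eq:incr} we have
$\|z(t)\one_{Q^0_t}\|_{W^{s,1}}\le C_sr(Q^0)^{d-s}$. Summing over $Q^0\sim t$ with Lemma
\ref{lem:spline}(i) gives (iii).

For each cell, $t\mapsto\one_{Q_t}$ is continuous in $L^1$. If cells partition a set
whose slices have finite, continuous volume, then $\sum_Q|Q_t|$ converges locally
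uniformly by Dini's theorem. Thus $z_k\one_{Q^0}$ is continuous in time with values in
$L^1$, and so is $z\one_{Q^0}$. The same argument for $\QQ_{-1}$ gives (iv).

Finally, $z-z_{-1}$ has mean zero on cells of size at most $\eta$, and
$|z_{-1}-\bar z|\le C\eta$. So $z$ converges weakly-$*$ to $\bar z$ as $\eta\to0$.
\end{proof}

\section{The Replacement Constructions}\label{sec:repl}

\subsection{Boxes and pyramids}
Given orthonormal $\tau_1,\tau_2\in\R^d$ and $\vartheta\in(0,1]$, put
$J=\tau_1\otimes\tau_2-\tau_2\otimes\tau_1$. Lemma \ref{lem:box} provides linear forms
$L_1,\dots,L_{d+1}$ with $J\nabla L_j=\tau_1+j\vartheta\tau_2$, and partitions any cell
into scaled copies of the box $B=\{0<L_j<1\text{ for all }j\}$. System \eqref{eq:lin} is
invariant under translations and dilations. It therefore suffices to construct
replacements in $B$ and to estimate the sums there, uniformly in $t$. Passing to a cell
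$Q$ costs a factor $C_s\vartheta^{-2}r(Q)^{d-s}$.

Given numbers $T_j^-<0<T_j^+$, let $\ell_1,\dots,\ell_{2d+2}$ be the affine functions
$T_j^+L_j$ and $T_j^-(L_j-1)$. They are positive in $B$, and $\min_{i\ge1}\ell_i=0$ on
$\partial B$. The vectors $k_i:=J\nabla\ell_i$ are the points
$T_j^\pm(\tau_1+j\vartheta\tau_2)$. We put $\ell_0=0$, $k_0=0$, and for $i\ge1$
\[
P_i=\{X\in B:\ \ell_i<\ell_j\text{ for all }j\ge1,\ j\ne i\},\qquad
d_i=\min_{j\ge0,\ j\neq i}|\ell_j-\ell_i| .
\]
Since $J$ has norm one,
\begin{equation}\label{eq:trans}
|\nabla(\ell_j-\ell_i)|\ge|k_j-k_i| .
\end{equation}
For a state $z$ we write $z_i=z+\mu(0,-Ak_i,k_i)$, with associated vectors
$a_i,b_i,g_i,n_i$.

\begin{proof}[Proof of Proposition \ref{prop:first}]
Let $\sigma_1=\frac12\min_{\mathcal K}\sigma$ and $b_*=\min_{\mathcal K}|b|>0$. The set
$\{k:\sigma-k\cdot n-\lambda|k|^2>\sigma_0\}$ is a ball which contains $\{|k|<c\}$ and
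lies in $\{|k|<C\}$, uniformly in $z\in\mathcal K$ and $\sigma_0\le\sigma_1$. Take
$\tau_2=b/|b|$ and choose $T_j^\pm$ so that $k_1,\dots,k_{2d+2}$ lie on its boundary.
Then $\sigma(z_i)=\sigma_0$ by \eqref{eq:flux}, and
$b_i\cdot\tau_2\ge b_*-C\vartheta\ge b_*/2$ for a fixed small $\vartheta$. This
determines $M$.

The field $z+\LL(0,\mu J\min_{i\ge1}\ell_i)$ equals $z_i$ in $P_i$. Partition each $P_i$
into cells by Lemma \ref{lem:spline} with $\eta=\eta_0$. The points $k_i$ are uniformly
separated and $\dd_{P_i}\ge cd_i$ in $P_i$. By \eqref{eq:trans},
$\int_{(P_i)_t}\dd_{P_i}^{-s}\,dx\le C_s$. Lemma \ref{lem:spline}(i) now gives the
required sum.
\end{proof}

\subsection{Fingers with exponential tails}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Constants depend on $d,A,M$. We choose two small constants, first $\theta$ and then
$\epsilon$. Other constants are independent of each of them until it has been fixed.
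Put $\Lambda=\epsilon\sigma/\delta$.

\emph{Step 1: The pyramid.} We have $n\cdot b=(1-A^2)|b|^2-(1+A\rho)\sigma$, so $|n|\ge c$
if $\sigma_*$ is small. Take $\tau_2=n/|n|$ and $\vartheta=\sqrt\sigma$, and choose
$T_j^\pm$ so that $\sigma(z_i)=0$ for $i\ge1$. By \eqref{eq:flux}, the numbers
$T_j^\pm/\sqrt\sigma$ are the roots of
\[
\lambda(1+j^2\sigma)T^2+j|n|T-1=0,\qquad j=1,\dots,d+1 .
\]
At $\sigma=0$ these $2d+2$ roots are non-zero and distinct. Since $\lambda$ and $|n|$
range over a compact subset of $(0,\infty)$, for small $\sigma_*$ we get
$|b_i|\ge1/(2M)$ and
\begin{equation}\label{eq:sep}
c\sqrt\sigma\le|k_j-k_i|\le C\sqrt\sigma\qquad(0\le i<j\le2d+2).
\end{equation}
For $i\ge1$, formula \eqref{eq:flux} at $z_i$ reads
$(k_j-k_i)\cdot n_i=-\sigma(z_j)-\lambda|k_j-k_i|^2$. Hence
\begin{equation}\label{eq:inward}
-C\sigma\le(k_j-k_i)\cdot n_i\le-c\sigma\qquad(j\ge0,\ j\ne i).
\end{equation}

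\emph{Step 2: Partial smoothing of the pyramid.} Fix a smooth function $H$ with $H=0$ on
$(-\infty,0]$, $0\le H'<1$, and $H'(y)=1-\exp(-y)$ for $y\ge1$. Set
\[
S=-\log\sum_{j\ge1}\exp(-\Lambda\ell_j),\qquad
\psi=(1-\theta)\min_{j\ge1}\ell_j+\theta\Lambda^{-1}H(S).
\]
On $\partial B$ we have $S\le0$ and so $\psi=0$. Define
\[
p_j=\exp(S-\Lambda\ell_j),\qquad\omega_j=H'(S)p_j\quad(j\ge1),\qquad\omega_0=1-H'(S).
\]
Then $\sum_{j\ge1}p_j=\sum_{j\ge0}\omega_j=1$ and
$D(\Lambda^{-1}H(S))=\sum_j\omega_jD\ell_j$.

From now on we work in one set $P_i$ and write $\omega=1-\omega_i$. We have
\[
0<\max\{\omega_0,1-p_i\}\le\omega\le\omega_0+1-p_i\le C\exp(-\Lambda d_i).
\]
On $\partial P_i$ either $\omega_i=0$ or $p_i\le1/2$, so $\omega\ge1/2$ there. Fix a
smooth $Y$ on $[0,1]$ with $\omega\le Y(\omega)\le1$, $Y(\omega)=\omega$ for
$\omega\le1/4$, and $Y(\omega)=1$ for $\omega\ge1/3$. Put
\[
E=Y(\omega),\qquad\chi=1-E .
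\]
Then $\chi$ has compact support in $P_i$, and $\omega\le E\le4\omega$. Direct
differentiation gives $|D^lp_j|\le C\Lambda^lp_j$ and
$|D^l\omega_0|\le C\Lambda^l\omega_0$. As $p_i=1-\sum_{j\ne i}p_j$, it follows that
\begin{equation}\label{eq:tail}
E\le C\exp(-\Lambda d_i),\qquad|D^lE|+|D^l\omega_j|\le C\Lambda^lE\quad(1\le l\le3,\ j\ge0).
\end{equation}
Moreover,
\[
J\nabla\psi=k_i+Ek,\qquad k:=\frac\theta E\sum_{j\ne i}\omega_j(k_j-k_i).
\]
By \eqref{eq:sep} and \eqref{eq:inward} there is $c_1>0$ such that, with
$\varkappa=c_1\theta\sigma$,
\begin{equation}\label{eq:k}
|k|\le C\theta\sqrt\sigma,\qquad-C\theta\sigma\le k\cdot n_i\le-4\varkappa .
\end{equation}

\emph{Step 3: The fingers.} Since $b_i\cdot g_i=0$, there is a unit vector $\nu\perp b_i$
with $g_i\in\R\nu$. If $\Pi$ is the orthogonal projection onto $\nu^\perp$, then
\begin{equation}\label{eq:slip}
b_i=-\Pi(e+Aa_i).
\end{equation}
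Put $y=\nu\cdot(x-ta_i)$. Let $R(y)$ be $\delta$-periodic and equal to $\pm1$ on
alternating intervals of length $\delta(1\pm\rho)/2$. There is a $\delta$-periodic
$\Phi\in C^{1,1}$ with
\[
\Phi''=R-\rho=R(1-R\rho),\qquad|\Phi'|\le\delta\mu,\qquad|\Phi|\le\delta^2\mu .
\]
Choose $R_*\in\{\pm1\}$ with $R_*\rho\le0$, so that $R_*$ is the minority phase. Define
in $P_i$
\begin{gather*}
h=\frac{A\mu\,k\cdot g_i+\varkappa R_*}{(1-A^2)|b_i|^2},\qquad\gamma=a_i-Eh\,b_i,\\
\varphi=\chi\,\Phi(y),\qquad
\Psi=\mu\psi J+\chi\,\Phi'(y)\,(\gamma\otimes\nu-\nu\otimes\gamma).
\end{gather*}
Doing this for all $i$ and extending by zero gives Lipschitz maps $D\varphi$ and $\Psi$.
By \eqref{eq:tail}, $|D^l\chi|+|D^l\gamma|\le C\Lambda^lE$ for $1\le l\le3$. The terms of
$\LL(\varphi,\Psi)$ in which a derivative falls on $\chi$ or $\gamma$ are thus bounded by
$C\delta\Lambda E\mu$. Using \eqref{eq:slip} for the other terms, we obtain
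\begin{equation}\label{eq:err1}
|z+\LL(\varphi,\Psi)-z^\sharp|\le C\epsilon\sigma E\mu ,
\end{equation}
where
\[
z^\sharp=z_i+\chi(R-\rho)(1,b_i,a_i)+(0,-A\zeta,\zeta),\qquad
\zeta=E\big(\mu k-\chi(R-\rho)h\,b_i\big).
\]

\emph{Step 4: The position of $z^\sharp$.} The density $\rho^\sharp=\rho+\chi(R-\rho)$
satisfies
\[
1-R\rho^\sharp=E(1-R\rho),\qquad1+R\rho^\sharp=1+R\rho+\chi(1-R\rho).
\]
In particular,
\begin{equation}\label{eq:mu}
E\mu\le\mu^\sharp\le2E(1-R\rho).
\end{equation}
The first two terms of $z^\sharp$ form the state with coordinates
$(\rho^\sharp,a_i,b_i)$. This state has $\sigma=0$, and its vector $n$ is
$\tilde n=n_i+A\chi(R-\rho)g_i$. Put
\[
\alpha=\frac{1+R\rho}{1+R\rho^\sharp},\qquad\alpha'=\frac\chi{1+R\rho^\sharp},\qquad
\tilde k=\frac\zeta{\mu^\sharp}=\alpha k-\alpha'Rh\,b_i .
\]
We have $b_i\cdot\tilde n=(1-A^2)|b_i|^2$ and $\alpha\chi(R-\rho)=\alpha'R\mu$. By the
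choice of $h$, the terms containing $k\cdot g_i$ cancel:
\[
\tilde k\cdot\tilde n=\alpha\,k\cdot n_i-\alpha'\varkappa RR_* .
\]
If $R=R_*$, then $1-R\rho\in[1,2]$, so $\alpha'=(1-\alpha)/(1-R\rho)$ lies in
$[(1-\alpha)/2,1]$. If $R=-R_*$, then $\alpha\ge1/2$ and $\alpha'\le1$. In both cases
\eqref{eq:k} gives
\[
-C\theta\sigma\le\tilde k\cdot\tilde n\le-\varkappa/2,\qquad|\tilde k|\le C\theta\sqrt\sigma .
\]
By \eqref{eq:flux}, $\varkappa/2-C\theta^2\sigma\le\sigma^\sharp\le C\theta\sigma$. We fix
$\theta$ so small that
\begin{equation}\label{eq:sharp}
\varkappa/4\le\sigma^\sharp\le\sigma/8 .
\end{equation}
We also have $|a^\sharp-a|+|b^\sharp-b|\le C\sqrt\sigma$.

\emph{Step 5: Return to piecewise constant states.} The hyperplanes on which $R$ jumps cut
$P_i$ into finitely many convex polytopes $F$. In each of them $\Phi'''=0$, and so
\[
\dd_F\le\delta(1+R\rho),\qquad|D^3\varphi|+|D^2\Psi|\le C\Lambda E(1-R\rho).
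\]
For small $\epsilon$, \eqref{eq:tail} shows that $E$ varies by a factor of at most $2$ on
balls in $F$ of radius at most $\delta$. Apply Lemma \ref{lem:spline} in $F$, with
$\eta=\eta_0$, to $\varphi$ and $\Psi$. The field $z'=z+\LL(\hat\varphi,\hat\Psi)$ is
constant on the resulting cells. As in Lemma \ref{lem:well}, the corrections extend by
zero, so $z'$ is a replacement. The last display, \eqref{eq:err1} and \eqref{eq:mu} give
\[
|z'-z^\sharp|\le C\epsilon\sigma E\mu\le C\epsilon\sigma\mu^\sharp .
\]
We now fix $\epsilon$ small. Then \eqref{eq:stab} and \eqref{eq:sharp} imply
\eqref{eq:R0} with $\beta=c_1\theta/8$. The bound on $r(Q')$ holds by the choice of
$\eta_0$ in Section \ref{sec:cov}. At every point of every new cell,
\begin{equation}\label{eq:point}
\mu'\le4E(1-R\rho),\qquad|z'-z|\le C(1-R\rho)\le2C(1-R\rho)^{1-s}.
\end{equation}

\emph{Step 6: The sums.} Fix $t$, and write $\dd=\dd_F$ on each $F$. By \eqref{eq:point}
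and Lemma \ref{lem:spline}(i), the contributions of $P_i$ to \eqref{eq:R1} and
\eqref{eq:R2} are at most $C$ times
\[
I_1=\int_{(P_i)_t}E^{1-s}(1-R\rho)^{1-s}\dd^{-s}\,dx,\qquad
I_2=\int_{(P_i)_t}(1-R\rho)^{1-s}\dd^{-s}\,dx .
\]
Tile $\R^d$ by cubes $W$ of side $\delta$ with one edge parallel to $\nu$. On
$W\cap(P_i)_t$ we have $\dd\ge c\min|L|$, where $L$ runs over the functions
$\ell_j-\ell_i$ with $j\ne i$, and over $y-y_*$ for the boundedly many nearby jump points
$y_*$ of $R$. By \eqref{eq:trans} and \eqref{eq:sep}, $|\nabla L|\ge c\sqrt\sigma$. Hence,
for all $\varrho>0$,
\[
\big|\{x\in W\cap(P_i)_t:\ R=\pm1,\ \dd<\varrho\}\big|
\le\min\big\{\delta^d(1\pm\rho),\ C\sigma^{-1/2}\delta^{d-1}\varrho\big\}.
\]
The integral of $\dd^{-s}$ over the part where $R=\pm1$ is therefore at most
$C_s\sigma^{-1/2}(1\pm\rho)^{1-s}\delta^{d-s}$. Since $(1-R\rho)(1+R\rho)=\mu$,
\[
\int_{W\cap(P_i)_t}(1-R\rho)^{1-s}\dd^{-s}\,dx\le C_s\sigma^{-1/2}\mu^{1-s}\delta^{d-s}.
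\]
The box has diameter at most $C\sigma^{-1/2}$, so at most $C\sigma^{-d/2}\delta^{-d}$
cubes meet $B_t$. Thus $I_2\le C_s\sigma^{-(d+1)/2}\mu^{1-s}\delta^{-s}$.

For an integer $l\ge1$, the slice of $\{\Lambda d_i\le l\}$ is a union of boundedly many
slabs of thickness at most $Cl\delta\sigma^{-3/2}$. Its intersection with $B_t$ meets at
most $Cl\sigma^{-(d+2)/2}\delta^{1-d}$ cubes. By \eqref{eq:tail},
\[
\sum_W\ \sup_{W\cap(P_i)_t}E^{1-s}
\le C\sigma^{-(d+2)/2}\delta^{1-d}\sum_{l\ge1}l\exp(-(1-s)(l-1)).
\]
Thus $I_1\le C_s\sigma^{-(d+3)/2}\mu^{1-s}\delta^{1-s}$. Passing from $B$ to $Q$ costs
$C_s\sigma^{-1}r(Q)^{d-s}$, and \eqref{eq:R1}, \eqref{eq:R2} follow.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples we apply Theorem \ref{thm:gen} in subsets of $\{x'\in(0,1)^{d-1}\}$ and
extend periodically. The change in $u+Am+\rho e$ is curl-free and, at each time, supported
in a bounded rectangular box. It is the gradient of a function vanishing outside that box,
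so the pressure remains periodic. It suffices to prove the Sobolev bounds for $p=1$,
because
\[
[F]^p_{W^{s,p}}\le(2\|F\|_{L^\infty})^{p-1}[F]_{W^{sp,1}}\qquad(sp<1).
\]

\subsection{The unstable Muskat problem}
We need a subsolution satisfying (A1) and (A2). The idea of prescribing the centre of the
mixing zone to second order in time is taken from \cite{FS}.

\begin{proof}[Proof of Theorem \ref{thm:mix}]
We may assume $\int f_0=0$. Primes denote horizontal components and derivatives.

\emph{Step 1: The profile.} For $\gamma\in(0,1)$ and $|w|<v$ put
\[
P(w)=\frac{\gamma w}v,\qquad j(w)=-v+\frac{\gamma(v^2+w^2)}{2v}<0 .
\]
For $|w|\ge v$ put $P=\sgn w$ and $j=0$. Then $\partial_tP(y/t)+\partial_yj(y/t)=0$ in
distributions. On $(-v,v)$ the ratio $-j/(1-P^2)$ is monotone in $w^2$ and lies between
$v/(1+\gamma)$ and $v(1-\gamma/2)$. Both bounds tend to $v/2$ as $\gamma\to1$. We fix
$\gamma$ such that
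\begin{equation}\label{eq:prof}
(1+|A|)\sup_{|w|<v}\frac{-j}{1-P^2}<\mathrm{RT}.
\end{equation}

\emph{Step 2: The density.} Let $f=f_0+tf_1+\frac12t^2f_2+h(t)$, where
$f_1,f_2\in C^\infty(\T^{d-1})$ have mean zero and are chosen in Step 4. Put
\[
y=x_d-f,\qquad w=y/t,\qquad N=(-\nabla'f,1).
\]
We call a function on the zone $\{|y|<vt\}$ \emph{regular} if it is smooth in $(x',w,t)$,
up to $t=0$, for $w\in[0,v]$ and for $w\in[-v,0]$.

Let $G$ solve $G''=P-\sgn$ on $\R\setminus\{0\}$ with $G=G'=0$ for $|w|\ge v$. It is odd,
so $G$ jumps at $0$ while $G'$ does not. Set $\varphi^{\rm in}=t^2|N|^{-2}G(w)$. Away from
$\{y=0\}$,
\[
\Delta\varphi^{\rm in}=P(w)-\sgn w+tr,
\]
where $r$ is regular, vanishes outside the zone, and does not depend on $h$ as a function
of $(x',w,t)$. We define
\[
\bar\rho=P(w)+tr,\qquad h(t)=\frac{t^2}2\iint r\,dw\,dx' .
\]
Then $\int(\bar\rho-\sgn x_d)\,dx=0$. Let $\Gamma$ be the even Green function of $\Delta$
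on $\T^{d-1}\times\R$, and set
\[
\bar\varphi=\tfrac12x_d|x_d|+\Gamma*(\bar\rho-\sgn x_d),\qquad
W=\nabla\partial_d\bar\varphi-\bar\rho e-A\nabla\partial_t\bar\varphi .
\]
The function $\bar\varphi-\varphi^{\rm in}$ is the corresponding potential of $\sgn y$, plus
layer potentials on $\{y=0\}$ whose densities are $t^2$ times smooth functions. By the
classical theory of layer potentials on smooth hypersurfaces (see \cite[Chapter 7]{Ta}), it
is smooth up to $\{y=0\}$ from either side, jointly with $t\ge0$. So $W$ is regular in the
zone. Outside, it is smooth up to the boundary and decays exponentially with its
derivatives. Moreover, $W+\bar\rho e$ is a gradient and $\dv W=-A\partial_t\bar\rho$.

\emph{Step 3: The flux.} For a horizontal field $\kappa(x',t)$, define
\[
\bar m'=\frac{\bar\rho W'+j(w)N'/|N|^2}{1+A\bar\rho}+\kappa\one_{\{|y|<vt\}} .
\]
Determine $\bar m_d$ by $\partial_t\bar\rho+\dv\bar m=0$ and the condition
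$\bar m=-W/(1-A)$ below the zone. With $\bar u=W-A\bar m$, the field
$\bar z=(\bar\rho,\bar u,\bar m)$ solves \eqref{eq:lin}. In the coordinates $(x',y,t)$ this
gives
\begin{equation}\label{eq:phases}
\partial_t(1\pm\bar\rho)+\dv'(\bar u\pm\bar m)'
+\partial_y\big((\bar u\pm\bar m)\cdot N-(1\pm\bar\rho)\partial_tf\big)=0 .
\end{equation}
Below the zone $\bar m=-\bar u$. Above it $\bar m'=\bar u'$, so
$F:=(\bar u-\bar m)\cdot N$ is independent of $y$ there. We need $F=0$. Integrating
\eqref{eq:phases} in $y$ yields
\[
F=2\Big(\frac{W\cdot N}{1-A}-\partial_tf\Big)\Big|_{y\uparrow-vt}
+\partial_t\Big(t^2\int r\,dw\Big)-t\dv'\int_{-v}^v(\bar u-\bar m)'\,dw .
\]
Hence $F=F_0+2v(1+A)t\dv'\kappa$, where $F_0(x',t)$ is smooth and independent of $\kappa$.
The horizontal means of $\bar u_d$ and $\bar m_d$ vanish far below the zone. They also
vanish far above it, because $\dv\bar u=0$ and the total mass is constant. So
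$F_0(\cdot,t)$ has mean zero.

\emph{Step 4: The choice of $f_1,f_2,\kappa$.} For $\phi\in C^\infty(\T^{d-1})$ of mean
zero let $\mathcal S\phi=\Gamma*(\phi\,\delta_0(x_d-f_0))$ be the single layer potential.
With $N$ taken at $t=0$, and $\pm$ denoting traces from above and below, put
\[
\mathcal T\phi=(1-A)(N\cdot\nabla\mathcal S\phi)^+-(1+A)(N\cdot\nabla\mathcal S\phi)^- .
\]
The two traces have mean zero and differ by $\phi$. By the jump relations, $\mathcal T$ is
the identity plus an operator of order $-1$. If $\mathcal T\phi=0$, then testing with
$\mathcal S\phi$ gives $\int(1-A\rho_0)|\nabla\mathcal S\phi|^2=0$, so $\phi=0$. By the
Fredholm alternative, $\mathcal T$ is bijective on smooth functions of mean zero.

We have $\partial_t\sgn y=-2\partial_tf\,\delta_0(y)$. Thus, outside the zone, $f_1$ enters
$W$ at order $t^0$ only through $2A\nabla\mathcal Sf_1$, and $f_2$ enters at order $t^1$
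only through $2At\nabla\mathcal Sf_2$. Consequently
\[
F_0(\cdot,0)=-\tfrac2{1-A}\mathcal Tf_1+R_0,\qquad
\partial_tF_0(\cdot,0)=-\tfrac2{1-A}\mathcal Tf_2+R_1,
\]
where $R_0$ depends only on $f_0$, $R_1$ depends only on $f_0,f_1$, and both have mean
zero. We choose $f_1$ and then $f_2$ so that $F_0=O(t^2)$, and set
\[
\kappa=-\frac{\nabla'(\Delta')^{-1}F_0}{2v(1+A)t}.
\]
This field is smooth and $O(t)$. Now $F=0$, so $\bar z\in K$ outside the zone. At $t=0$
the lower trace of $W\cdot N$ is $(1-A)f_1$ and its jump is $2Af_1$. Hence
$W/(1+A\rho_0)$ is divergence-free and equals $u_0$, and $f_1=u_0\cdot N$.

\emph{Step 5: Verification of (A1).} Integrating $\dv\bar u=0$ and \eqref{eq:phases}
upwards in $y$ shows that $\bar z$ is regular and that, in the zone,
\[
\bar u\cdot N=f_1+O(t),\qquad(\bar u+\bar m)\cdot N=(1+\bar\rho)f_1+j(w)+O(t).
\]
Together with the definition of $\bar m'$, this gives
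$\bar m-\bar\rho\bar u=jN/|N|^2+O(t)$. Since $g=(1-A\rho)b+e+Au$, we obtain
\[
\sigma(\bar z)=\frac{-j}{(1-P^2)|N|^2}\Big(1+Af_1+(1-AP)\frac j{1-P^2}\Big)+O(t).
\]
Also $|\bar\rho|\le\gamma+O(t)$. By \eqref{eq:prof}, (A1) holds in the zone for $t\le2T$ if
$T$ is small. If $f_0=0$, then $f=0$ and $\bar z=(P,0,je)$, so any $T$ is allowed.

\emph{Step 6: Verification of (A2) and conclusion.} Let
\[
\Omega^\pm=\{0<t<2T,\ x'\in(0,1)^{d-1},\ 0<\pm y<vt\}.
\]
In $\Omega^\pm$ the field $V=\bar m+\nabla\partial_t\bar\varphi$ is regular and
divergence-free. Define, for $i<d$,
\[
\bar\Psi_{id}=-\bar\Psi_{di}=\int_0^yV_i\,dy
-\delta_{i1}\int_0^{x_1}(V\cdot N)|_{y=0\pm}\,dx_1 ,
\]
and let the other entries vanish. Then $\dv\bar\Psi=V$, so
$\bar z=\LL(\bar\varphi,\bar\Psi)$. Up to smooth functions of $(t,x)$, the potential
$\bar\varphi$ is $t^2$ times a regular function and $\bar\Psi$ is $t$ times a regular
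function. Hence $|D^3\bar\varphi|+|D^2\bar\Psi|\le C/t\le C/\dd_{\Omega^\pm}$, which is (A2).

We apply Theorem \ref{thm:gen} in $\Omega^+$ and $\Omega^-$. For $t\le T$,
\[
\dd_{\Omega^\pm}\ge c\min\{|y|,\ vt-|y|,\ \dist(x',\partial(0,1)^{d-1})\},
\]
so the integrals in Theorem \ref{thm:gen}(iii) are bounded uniformly in $t\le T$. The part
of $(\bar\rho-\sgn x_d,\bar u)$ outside the zone is bounded in $BV$, uniformly in $t$. This
proves (i)--(iii) and the continuity in time. The solutions approximate $\bar z$ weakly,
and $|\bar\rho|<1$ in the zone. Hence there are infinitely many of them.
\end{proof}

\subsection{Dissipation just below $BV$}

\begin{proof}[Proof of Theorem \ref{thm:ons}]
Let $\bar z=(\pm\frac13,0,-\frac13e)$ where $0<\pm x_d<1-t$, and $\bar z=0$ elsewhere. The
jump conditions show that $\bar z$ solves \eqref{eq:lin}. The two non-zero states have
$b=-\frac38e$ and $g\cdot e\ge\frac12$, so they lie in $\UU$. Apply Theorem \ref{thm:gen}
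in the two wedges. We obtain a solution of \eqref{eq:IPM} with the stated regularity, with
$\rho^2=\one_{\{|x_d|<1-t\}}$ and with $\rho^2u=u$. On $\{-1,0,1\}$ any function $\beta$
agrees with a quadratic polynomial. Therefore
\[
\partial_t\beta(\rho)+\dv(\beta(\rho)u)
=\Big(\frac{\beta(1)+\beta(-1)}2-\beta(0)\Big)\partial_t\one_{\{|x_d|<1-t\}},
\]
which is non-positive if $\beta$ is convex.
\end{proof}

\section{The Covering Constructions}\label{sec:cov}

Fix a prime $q\ge d+3$ and put $\xi_i=(1,i,\dots,i^d)\in\Z^{1+d}$ for $i=1,\dots,d+3$. The
first coordinate is time. Any $d+1$ of these vectors are independent modulo $q$. Any $d$ of
them span a hyperplane with an integer normal $\mathbf n$, given by the coefficients of the
monic polynomial with the corresponding $d$ roots. The last entry of $\mathbf n$ is $1$, so
this hyperplane is not a time slice.

The \emph{mesh cells} of size $r=q^{-j}$ are the components of the complement of all
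hyperplanes $\{\mathbf n\cdot X\in r\Z\}$. They are bounded convex polytopes, and the meshes
are nested. Up to translation there are finitely many of size $1$. These form the list used
in Section \ref{sec:relax}.

\subsection{Piecewise polynomial approximation on graded cells}

\begin{lem}\label{lem:spline}
There are $\eta_0>0$ and $C$, depending only on $d$, such that for $0<\eta\le\eta_0$ every
open set $\Omega\subset\R^{1+d}$ has a partition into cells $Q$ with
$C^{-1}\eta\dd_\Omega\le r(Q)\le\eta\dd_\Omega$ on $Q$ and the following properties. Write
$B_X$ for the ball with centre $X$ and radius $\dd_\Omega(X)/2$.
\begin{itemize}
\item[(i)] If $G\ge0$ is continuous and $G(X)\le2\inf_{B_X}G$ for all $X\in\Omega$, then
\[
\sum_{Q\sim t}r(Q)^{d-s}\inf_QG\le\frac C\eta\int_{\Omega_t}G\,\dd_\Omega^{-s}\,dx .
\]
\item[(ii)] Let $k\in\{1,2\}$ and $f\in C^{k+1}(\Omega)$. There is
$\hat f\in C^{k-1}(\Omega)$, depending linearly on $f$, which is a polynomial of degree at
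most $k$ on each cell and satisfies there
\[
|D^i(\hat f-f)(X)|\le C(\eta\dd_\Omega(X))^{k+1-i}\sup_{B_X}|D^{k+1}f|,\qquad0\le i\le k .
\]
\end{itemize}
\end{lem}

We take $\eta_0$ so small that also $\eta_0\operatorname{diam}Q\le r(Q)/2$ for all cells.
If $\Omega$ lies in a cell $Q$, the new cells then have size at most $r(Q)/2$.

\begin{proof}
\emph{The partition.} The function $\hh=\eta\dd_\Omega$ is $\eta$-Lipschitz on $\R^{1+d}$.
Take the maximal mesh cells with $r(Q)\le\inf_Q\hh/(2q)$. They cover $\Omega$ up to
countably many mesh hyperplanes, and maximality gives $\hh\le Cr(Q)$ on $Q$. For each
$Q\sim t$, take a ball of radius $r(Q)$ in $\R^d$ with centre in $Q_t$. These balls lie in
$\Omega_t$, and on each of them $\hh$ is comparable to $r(Q)$. A cell of size $r$ has volume
at least $cr^{d+1}$, so the balls have bounded overlap. This proves (i).

\emph{Box splines.} Let $\MM$ be the density of $\sum_{i=1}^{d+1+k}Z_i\xi_i$, where the
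$Z_i$ are independent and uniformly distributed in $[0,1]$. Since any $d+1$ of the
directions span, $\MM$ is a compactly supported $C^{k-1}$ function which is a polynomial of
degree at most $k$ on each mesh cell of size $1$; see \cite[Chapter I]{BHR}.

Let $\mathcal P$ be the space of polynomials of degree at most $k$. A non-zero vector is
orthogonal to at most $d$ of the $\xi_i$. So the Fourier transform of $\MM$ vanishes to order
$k+1$ on $2\pi\Z^{1+d}\setminus\{0\}$, and Poisson summation gives
\[
\sum_{\alpha\in\Z^{1+d}}\pi(\alpha)\MM(\cdot-\alpha)=\pi*\MM\qquad(\pi\in\mathcal P).
\]
The map $\pi\mapsto\pi*\MM$ is a bijection of $\mathcal P$. Define
\[
I_jf(X)=\sum_\alpha c_j(\alpha)\MM(q^jX-\alpha).
\]
Here $c_j(\alpha)=\pi(\alpha)$, where $(\pi*\MM)(q^j\,\cdot)$ is the Taylor polynomial of $f$
of degree $k$ at $q^{-j}\alpha$. If $q^{-j}\alpha\notin\Omega$ we set $c_j(\alpha)=0$. At
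distance at least $Cq^{-j}$ from $\partial\Omega$, the operator $I_j$ reproduces
$\mathcal P$. By Taylor's theorem we have there
\begin{equation}\label{eq:quasi}
|D^i(I_jf-f)|\le Cq^{-j(k+1-i)}\sup|D^{k+1}f|,
\end{equation}
with the supremum over the surrounding ball of radius $Cq^{-j}$.

\emph{Refinement.} Splitting $[0,1]$ into $q$ equal parts gives
\[
\MM(X)=q^{-k}\sum_{\mathbf m}\MM\Big(qX-\sum_im_i\xi_i\Big),\qquad
\mathbf m\in\{0,\dots,q-1\}^{d+1+k}.
\]
Thus $I_jf=\sum_\alpha\tilde c_j(\alpha)\MM(q^{j+1}\cdot-\alpha)$, where
$\tilde c_j(\alpha)$ is the average of $c_j\big((\alpha-\sum m_i\xi_i)/q\big)$ over the $q^k$
vectors $\mathbf m$ with $\sum m_i\xi_i\equiv\alpha$ modulo $q$. Any $k$ entries of such a
vector can be prescribed freely, and they determine the others. Hence, if $c_j\in\mathcal P$,
this average equals the average over all $\mathbf m$, and so $\tilde c_j\in\mathcal P$. By
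injectivity, $\tilde c_j=c_{j+1}$ for $f\in\mathcal P$ away from the boundary. For general
$f$, Taylor's theorem therefore gives
\begin{equation}\label{eq:detail}
|\varepsilon_j(\alpha)|\le Cq^{-j(k+1)}\sup|D^{k+1}f|,\qquad
\varepsilon_j:=c_{j+1}-\tilde c_j,
\end{equation}
provided the ball of radius $Cq^{-j}$ about $q^{-j-1}\alpha$, over which the supremum is
taken, lies in $\Omega$.

\emph{Truncation.} Set
\[
\hat f=I_0f+\sum_{j\ge0}\ \sum_{\alpha:\ \hh(q^{-j-1}\alpha)<q^{-j}}
\varepsilon_j(\alpha)\,\MM(q^{j+1}\cdot-\alpha).
\]
Fix $X\in\Omega$. If the support of the term $(j,\alpha)$ contains $X$, then
$|\hh(q^{-j-1}\alpha)-\hh(X)|<q^{-j}/2$ for small $\eta_0$. So all such terms are present if
$q^{-j}\ge2\hh(X)$, and none is present if $q^{-j}\le\hh(X)/2$. In particular the sum is
locally finite in $\Omega$, and $\hat f$ is a polynomial on each cell of the partition.

Let $j_0$ be the least integer with $q^{-j_0}<2\hh(X)$. Near $X$ the levels below $j_0$
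telescope, and the levels above $j_0$ are absent because $q\ge5$. So $\hat f$ equals
$I_{j_0}f$ plus boundedly many terms of level $j_0$. Now (ii) follows from \eqref{eq:quasi}
and \eqref{eq:detail}, since all balls involved lie in $B_X$ if $\eta_0$ is small.
\end{proof}

\subsection{Covering cells by boxes}

\begin{lem}\label{lem:box}
Let $\tau_1,\tau_2\in\R^d$ be orthonormal, $\vartheta\in(0,1]$ and
$J=\tau_1\otimes\tau_2-\tau_2\otimes\tau_1$. There are linear forms $L_1,\dots,L_{d+1}$ on
$\R^{1+d}$ with $|DL_j|\le C$ and $J\nabla L_j=\tau_1+j\vartheta\tau_2$, such that
$B=\{0<L_j<1\text{ for all }j\}$ has diameter at most $C/\vartheta$. Every cell $Q$ has a
partition into boxes $B_l=X_l+\varrho_lB$ with
\[
\sum_{B_l\sim t}\varrho_l^{d-s}\le C_s\vartheta^{-2}r(Q)^{d-s}\qquad\text{for all }t,s .
\]
\end{lem}

\begin{proof}
Complete $y_1=\tau_2\cdot x$ and $y_2=-\tau_1\cdot x$ to orthonormal coordinates
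$y_1,\dots,y_d$, and set
\[
L_j=y_1+j\vartheta y_2+\sum_{i=3}^dj^{i-1}y_i+j^dt .
\]
The formula for $J\nabla L_j$ is immediate. The Vandermonde matrix is invertible, so $B$ has
diameter at most $C/\vartheta$ and contains a ball of radius $c$.

Take the maximal dyadic cubes, in the coordinates $(L_j)$, that are contained in $Q$. Their
sizes satisfy $\varrho\le Cr(Q)$. A maximal box of size $\varrho$ which meets the slice at
time $t$ lies within $C\varrho/\vartheta$ of this slice and of the hyperplane of some face of
$Q$. These two hyperplanes are uniformly transversal. So such boxes occupy a volume of at most
$Cr(Q)^{d-1}(\varrho/\vartheta)^2$, and there are at most
$C\vartheta^{-2}(r(Q)/\varrho)^{d-1}$ of them. Multiplying by $\varrho^{d-s}$ and summing over
dyadic $\varrho\le Cr(Q)$ proves the claim.
\end{proof}

\end{document}
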